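\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\HFred}{HF^{\mathrm{red}}}

\begin{document}

\title[Foliations on boundaries of Mazur-type manifolds]{Taut foliations and contact structures on boundaries of Mazur-type manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the boundary of a Mazur-type manifold other than the $4$--ball has a taut foliation and a left-orderable fundamental group for all but finitely many framings of the $2$--handle. If the wrapping number is three, there are no exceptional framings. For every framing and both orientations, the boundary carries a contact structure with non-zero reduced Heegaard Floer invariant.
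\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset S^1\times S^2$ be a knot that generates first homology. Attaching a $2$--handle to $S^1\times B^3$ along $K$ with framing $n$ gives a contractible manifold $M(n)$, said to be of \emph{Mazur type}. We call $K$ \emph{trivial} if it is isotopic to $S^1\times\{*\}$, in which case the handles cancel and $M(n)\cong B^4$. Conway and Tosun \cite{CT} showed that $K$ is trivial whenever $\partial M(n)$ is an irreducible $L$--space. The $L$--space conjecture \cite{BGW,Ju} then predicts taut foliations and left-orders on the boundaries of all the others.

Let $g$ be the least genus of a closed orientable surface meeting $K$ transversely once. Let $w$ be the \emph{wrapping number}, the least number of points in which $K$ meets a non-separating sphere. Tubing along $K$ shows that $w\geq 2g+1$. By the light bulb theorem, $g=0$ only if $K$ is trivial.

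\begin{theorem}\label{main}
Suppose that $K$ is non-trivial.
\begin{enumerate}
\item For all but finitely many $n$, the manifold $\partial M(n)$ has a co-orientable taut foliation and a left-orderable fundamental group.
\item For every $n$, each of $\partial M(n)$ and $-\partial M(n)$ carries a contact structure whose invariant $c^+$ has non-zero image in $\HFred$. In particular, both carry tight contact structures.
\item If $K$ meets a non-separating closed orientable surface of genus $g-1$ in three points, then the conclusion of \textup{(1)} holds for every $n$. This is the case when $w=2g+1$, and so whenever $w=3$.
\end{enumerate}
\end{theorem}

An $L$--space has $\HFred=0$, so part (2) contains the theorem of \cite{CT}. Part (1) also implies it, since $\HFred(\partial M(n))$ does not depend on $n$ \cite{AK} and $L$--spaces have no co-orientable taut foliations.

\begin{remark}
Other proofs that $\partial M(n)$ is not an $L$--space, with no irreducibility assumption, follow from work of Ni \cite{Ni} and of Hom and Lidman \cite{HL}. Ni and Vafaee \cite{NV} showed that a knot in $S^1\times S^2$ with an $L$--space surgery is a spherical braid. These results produce neither foliations nor orders. Lyu and Nie \cite{LN} constructed taut foliations on all non-trivial surgeries along $(1,1)$--knots in $S^1\times S^2$ with incoherent diagrams. Parts (1) and (2) place no restriction on the knot.
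\end{remark}

Part (2) also weakens the hypothesis in the form of Property R proved in \cite{CT}.

\begin{theorem}\label{propR}
Let $Y$ be an integer homology sphere such that, for at least one orientation, every contact structure on $Y$ has vanishing reduced invariant. If $0$--surgery on a knot in $Y$ gives $S^1\times S^2$, then $Y\cong S^3$ and the knot is the unknot.
\end{theorem}

Part (1) is a case of a statement about knot exteriors in general. Call a properly embedded oriented surface \emph{coherent} if its boundary is a non-empty union of essential curves, parallel as oriented curves.

\begin{theorem}\label{slopes}
Let $X$ be a compact, connected, oriented, irreducible $3$--manifold with torus boundary and $b_1(X)=1$. Suppose that $X$ contains no coherent planar surface. Then every Dehn filling of $X$ along a slope sufficiently close to, but different from, the rational longitude has a co-orientable taut foliation.
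\end{theorem}

This applies to every non-trivial knot with irreducible exterior in a homology sphere. For knots in $S^3$ it is a theorem of Li and Roberts \cite{LR}. They start from Gabai's foliation \cite{G3}, which meets the boundary torus in circles. No such foliation exists on the exterior of a non-trivial $K$, as it would cap off to a taut foliation of $S^1\times S^2$ with a leaf of positive genus. We show instead that the boundary holonomy can be made to move all points weakly in one direction, and that either direction can be arranged. The idea of controlling this holonomy through the choice of decomposing surfaces goes back to \cite{G3}. Recent theorems of Massoni and Zung \cite{MZ} then allow us to change the boundary slope.

\begin{remark}
The $L$--space conjecture predicts that part (1) has no exceptions. We do not prove this outside the setting of part (3), and our argument gives no bound on the number of exceptions. One further prediction does hold for every $n$. Lin \cite{Lin} showed that a taut foliation on a rational homology sphere forces the $\mathbb F[U]$--module $\HFred$ to have $\mathbb F$ as a direct summand. By part (1) and \cite{AK}, every $\HFred(\partial M(n))$ has such a summand when $K$ is non-trivial.
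\end{remark}

\section{Proofs of Results}

Floer homology has coefficients in $\mathbb F=\Z/2$, and foliations are co-oriented and of class $C^0$. All our sutured manifolds $(N,\gamma)$ have annular sutures only, with at least one in each component. A foliation of $(N,\gamma)$ is \emph{adapted} if it is tangent to $R_\pm(\gamma)$, with the given co-orientations, and meets each suture transversely in the suspension of a homeomorphism of $[0,1]$. This homeomorphism is the \emph{holonomy} of the suture. We use two results of Gabai.

\begin{itemize}
\item[(G1)] If $(N,\gamma)$ is taut and $0\neq\alpha\in H^1(N;\Z)$, then there is a taut decomposition along a \emph{groomed} surface $F$ dual to $\alpha$ \cite[Lemma~0.7]{G2}. Such a surface meets each suture either in circles oriented like its core, or in spanning arcs all of one sign. It meets each component of $R(\gamma)$ either in arcs, or in parallel, coherently oriented, non-separating circles. The surface $F$ is incompressible, and the decomposition stays taut if some components of $F$ are discarded \cite[Lemma~3.5]{G1}, \cite[Theorem~3.6]{Sch}.
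\item[(G2)] A taut $(N,\gamma)$ has an adapted foliation of finite depth in which every leaf meets a closed transversal or a transverse arc from $R_-(\gamma)$ to $R_+(\gamma)$ \cite[Theorems~4.2 and~5.1]{G1}.
\end{itemize}

For homeomorphisms $g_i$ of $[0,1]$, the concatenation $g_1*g_2*\cdots$ acts by a rescaled copy of $g_1$ on $[0,\frac12]$, of $g_2$ on $[\frac12,\frac34]$, and so on. In a finite concatenation, the last factor acts on all that remains of the interval.

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{slopes}]
The exterior of a non-trivial $K$ satisfies the hypotheses of Theorem~\ref{slopes}. It is irreducible because $K$ meets every non-separating sphere and lies in no ball. Its rational longitude is the meridian of $K$. A connected coherent planar surface would cap off to a non-separating sphere, which $K$ would meet exactly once, forcing $K$ to be trivial.

There are five steps. The first three apply to any $X$ as in Theorem~\ref{slopes}, and prove that theorem and part (1). The last two prove parts (2) and (3).

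\medskip
{\bf Step 1:} We construct a sequence of decompositions that crosses the boundary torus in one direction only.

The torus $T=\partial X$ is incompressible, since $X$ has no coherent disk. Let $S$ be a connected, coherent, norm-minimizing surface that generates $H_2(X,T)\cong\Z$. It has positive genus by hypothesis. Write $\mu$ for the oriented slope of $\partial S$. Cutting along $S$ gives a taut sutured manifold $N_0$, and we call all of its sutures \emph{marked}.

Suppose that $N_{j+1}$ comes from $N_j$ by decomposing along a groomed surface $F_j$ dual to $\alpha_j$. Let $A$ be a marked suture of $N_j$, with oriented core $\mu_A$. If $\alpha_j(\mu_A)\ne0$, then $F_j$ meets $A$ in arcs, and we say that $A$ is \emph{crossed}. Otherwise $F_j$ cuts $A$ into annuli, and these are the marked sutures of $N_{j+1}$. Thus the union $\A_j$ of the marked sutures of $N_j$ consists of annuli in $T$ with core $\mu$.

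Fix a sign $\sigma=\pm1$. We claim that there is a finite sequence of taut groomed decompositions
\[
N_0\overset{F_0}{\rightsquigarrow}N_1\overset{F_1}{\rightsquigarrow}\cdots\overset{F_{m-1}}{\rightsquigarrow}N_m
\]
such that $\sigma\alpha_j(\mu_A)\geq0$ for every marked suture $A$ of every $N_j$, and $\A_m=\emptyset$.

A class in $H_2(N_j,\A_j)$ maps to a multiple of $[S]$ in $H_2(X,T)$, and $N_j$ is disjoint from $S$. Hence
\begin{equation}\label{zero}
\text{every class in $H_2(N_j,\A_j)$ has zero intersection with every loop in $N_j$.}
\end{equation}
We may therefore discard from $F_j$ each component whose boundary is empty or lies in $\A_j$, without changing $\alpha_j$. We always do so.

To measure progress, define a \emph{system} in $N_j$ to be a family of disjoint, connected, two-sided, incompressible surfaces other than spheres, subject to the following conditions. Their boundary curves are cores of marked sutures. No member is an annulus parallel into $\A_j$. No two members cobound a product region whose vertical boundary lies in $\A_j$. Let $\eta_j$ be the largest size of a system in $N_j$.

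The number $\eta_0$ is finite. Indeed, the members of a system in $N_0$ are incompressible in $X$. None is an annulus parallel into $T$, because the solid torus of parallelism could not contain $S$. So they are also boundary-incompressible. Two members that are parallel in $X$ have $S$ between them, so each parallelism class contains at most two members. Kneser--Haken finiteness \cite[Chapter~III]{Ja} now gives a bound.

A system in $N_{j+1}$ is also a system in $N_j$. Its members stay incompressible because $F_j$ is incompressible. A region of parallelism in $N_j$ would meet $\partial N_j$ only in $\A_j$, so it could contain no component of $F_j$, and it would lie in $N_{j+1}$.

Suppose that $\A_j\neq\emptyset$. We now choose $\alpha_j$. Cut $N_j$ along disjoint disks with boundary in $\partial N_j\setminus\A_j$, to obtain a manifold $W$ in which $B=\overline{\partial W\setminus\A_j}$ is incompressible. Since $N_j$ is $W$ with $1$--handles attached, every class in $H^1(W)$ extends over $N_j$. Form a directed graph $\Gamma$ with a vertex for each component of $B$ and an edge for each marked suture $A$. The edge runs from the component containing $A\cap R_-$ to the component containing $A\cap R_+$.

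For each directed cycle $c$ in $\Gamma$, possibly a loop, there is a class $\alpha_c\in H^1(W;\Z)$ that is positive on $\mu_A$ for $A\in c$ and zero on the other marked cores. To see this, take a closed curve in $\partial W$ that follows $c$, and push it into $W$. A relation $\sum a_A\mu_A=0$ in $H_1(W)$ is the boundary of a class in $H_2(W,\A_j)$, which meets this curve $\pm\sum_{A\in c}a_A$ times. This number is zero by \eqref{zero}. So the indicator function of $c$ defines a functional on the rational span of the $\mu_A$. We extend it to $H_1(W;\mathbb Q)$ and clear denominators.

If every edge of $\Gamma$ is a loop, take $\alpha_j=\sigma\sum_c\alpha_c$. Then every marked suture is crossed, and the sequence ends.

Otherwise, we find a class $\alpha$ that is non-negative on all marked cores, together with a component $\Sigma$ of $B$ that is not parallel into $\A_j$ and has $\alpha|_\Sigma\neq0$. There are two cases.

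\begin{itemize}
\item Suppose that some component of $B$ has positive genus. Attach $2$--handles to $W$ along the marked sutures to obtain $\widehat W$. The image of $H^1(\widehat W;\mathbb Q)$ in $H^1(\partial\widehat W;\mathbb Q)$ has half the dimension of the latter, so it is non-zero. This gives a class $\alpha$ that vanishes on all marked cores and is non-zero on a component $\Sigma$ of positive genus.
\item Suppose that $B$ is planar. Take a component of $\Gamma$ containing an edge that is not a loop. Each of its vertices has an outgoing edge, for otherwise that vertex would push into $X$ as a coherent planar surface. So this component contains a directed cycle $c$. Let $\alpha=\alpha_c$, and let $\Sigma$ be a vertex of $c$. If $\Sigma$ were parallel into $\A_j$, it would be an annulus with both ends on one suture. Together with that loop, it would form the whole component of $\Gamma$, contrary to our choice.
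\end{itemize}

Extend $\sigma\alpha$ over $N_j$ to get $\alpha_j$, and decompose using (G1). Take a largest system in $N_{j+1}$, and regard it as a system in $N_j$. The class $\alpha_j$ vanishes on each member. By incompressibility and irreducibility, we can isotope the system off the cutting disks, so that it lies in $W$. A copy of $\Sigma$, pushed slightly into $W$, is disjoint from it. This copy is parallel to no member, because $\alpha_j|_\Sigma\neq0$. Therefore $\eta_j>\eta_{j+1}$, and the process terminates. This proves the claim.

\medskip
{\bf Step 2:} We construct a taut foliation $\F$ of $X$, transverse to $T$, with the following properties.
\begin{itemize}
\item[(a)] The surface $S$ is a leaf, and $\F|_T$ is the suspension, in the direction of $\mu$, of a circle homeomorphism. The lift $h$ that fixes the points corresponding to $\partial S$ satisfies $h\geq\id$ for one choice of $\sigma$, and $h\leq\id$ for the other.
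\item[(b)] Every minimal set is a compact leaf of positive genus.
\end{itemize}

Start with the foliation of $N_m$ given by (G2). We pass from an adapted foliation of $N_{j+1}$ to one of $N_j$ by Gabai's spiraling construction \cite[Section~5]{G1}. We describe it in order to keep track of the holonomy.

Glue the two copies of $F_j$ together. Each component $V$ of $R_+(N_j)$ that meets $F_j$ now appears as a staircase. Its \emph{treads} are the components of $V\setminus\partial F_j$, and they are tangent to the foliation. Along each component of $V\cap\partial F_j$ there is a \emph{riser}, which is the part of a suture of $N_{j+1}$ running along that component. It joins a lower tread to an upper tread.

Place a foliated block $U\times[0,1]$ on each tread $U$. Along each riser, glue the side of the block on the lower tread to the riser, using $[0,\frac12]$, and to the side of the block on the upper tread, using $t\mapsto 2t-1$ on $[\frac12,1]$. If $V\cap\partial F_j$ consists of arcs, we give the blocks their product foliations, and the gluing is unobstructed.

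Otherwise $V\cap\partial F_j$ consists of parallel circles $c_1,\dots,c_k$, whose risers have holonomies $g_1,\dots,g_k$. Label the treads so that the riser at $c_i$ goes up from $U_{i-1}$ to $U_i$, with indices modulo $k$. Then $U_1,\dots,U_{k-1}$ are annuli. Set $u_i=g_{i+1}*g_{i+2}*\cdots$, so that $u_{i-1}=g_i*u_i$. Choose an arc in $U_i$ joining its two risers. Foliate the block over $U_i$ so that the holonomy of a loop is $u_i$ raised to its intersection number with this arc. The foliations then match along the risers, and the blocks have trivial holonomy along $\partial V$.

Do the same for $R_-(N_j)$, upside down. The result is an adapted foliation of $N_j$, whose behavior on a suture $A$ is as follows.

\begin{itemize}
\item If $F_j$ meets $A$ in circles, or not at all, then the holonomy of $A$ is a concatenation of identity maps and the holonomies of the pieces of $A$.
\item If $F_j$ meets $A$ in arcs, then these have one sign. So each rectangle of $A\setminus F_j$ joins a riser of $R_-$ to a riser of $R_+$, always in the same direction along the core. Follow an interior leaf in this direction. It leaves the lower blocks after finitely many risers, runs along a rectangle, and enters the upper blocks. There its height changes by $t\mapsto(1+t)/2$ at each riser. Hence the holonomy moves all interior points the same way, and the direction is determined by the sign of $\alpha_j$ on the core.
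\end{itemize}
By Step 1 and downward induction, the holonomies of all marked sutures move points weakly in one direction, determined by $\sigma$. Gluing $R_+(N_0)$ to $R_-(N_0)$ gives a foliation $\F$ that satisfies (a).

Because $F_j$ is groomed, every tread is the upper tread of some riser. Passing down risers repeatedly, we see that the closure of any leaf that meets a block contains a component of $R(N_j)$. This has two consequences.

First, the closure of every leaf in $N_j$ contains a compact leaf. This holds for $N_m$, where the depth is finite. For the inductive step, we need only consider a leaf whose closure misses the blocks. That closure contains a compact leaf of $N_{j+1}$ missing the blocks, and this is a compact leaf of $N_j$. So every minimal set of $\F$ is a compact leaf. A compact leaf with boundary is coherent by (a), and so is not planar. There are no spherical leaves, by Reeb stability. This proves (b).

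Second, a compact union of leaves in the interior of $N_j$ misses the blocks. It also misses $F_j$, every component of which meets a block or a suture. It therefore lies in the interior of $N_{j+1}$.

Now suppose that some leaf of $\F$ meets no closed transversal. Then there is a \emph{dead end}: a compact region whose frontier is a non-empty union of leaves, all co-oriented inward. No closed transversal meets this frontier, whereas every leaf that meets $T$ meets a closed transversal in $T$. So either the region or the closure of its complement misses $T$, and hence misses $S$. By induction it lies in the interior of $N_m$, which contradicts (G2). Thus $\F$ is taut.

\medskip
{\bf Step 3:} We change the boundary slope.

Choose coordinates $(x,y)\in\mathbb R^2/\mathbb Z^2$ on $T$ in which $\mu$ is horizontal. The \emph{slope} of a foliation transverse to the $y$--circles is the translation number of its return map. We orient $T$ as in \cite{MZ}, so that adding twisting to a positive contact structure along an outer collar lowers its slope.

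After an isotopy, $\F$ has smooth leaves and a continuous tangent plane field, it is positively transverse to $\partial_y$ in a collar of $T$, and it has a smooth closed transversal through every point \cite{Ca,CKR}. Cut off $\partial_y$ in the collar, and add finitely many divergence-free fields supported near closed transversals in the interior. This gives a non-singular volume-preserving field $\Phi$, positively transverse to $\F$ and equal to $\partial_y$ near $T$. In particular, its flow is non-wandering.

We use the following results of Massoni and Zung, stated for our $X$ and $\Phi$.
\begin{itemize}
\item[(MZ1)] Suppose that $\F$ has no compact planar leaves and no $\mathbb T^2$--type planar minimal sets. Then $T\F$ is $C^0$--approximated by positive contact structures whose characteristic foliation on $T$ has pointwise higher slope than some foliation isotopic to $\F|_T$. The same holds for negative contact structures and lower slope \cite[Theorem~A]{MZ}.
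\item[(MZ2)] Let $\xi_+$ and $\xi_-$ be positive and negative contact structures, positively transverse to $\Phi$. Suppose that on $T$ they have pointwise higher and lower slope, respectively, than a smooth foliation $\mathcal G$ transverse to $\Phi$. Then $X$ has a foliation transverse to $\Phi$ whose restriction to $T$ is semiconjugate to $\mathcal G$ \cite[Theorem~B]{MZ}.
\item[(MZ3)] A rational number in the interior of the set of boundary slopes of foliations transverse to $\Phi$ is realized by such a foliation that meets $T$ in circles \cite[Theorem~E]{MZ}.
\end{itemize}

Take the foliation with $h\geq\id$. By (b), it has no planar minimal sets of either kind. So (MZ1) gives contact structures $\xi_\pm$, which we may take to be transverse to $\Phi$. Let $\tau_\pm$ be their slopes on $T$. The return map of $\xi_+$ is strictly larger than a conjugate of $h$. It therefore moves every point up, and $\tau_+>0$. The return map of $\xi_-$ is smaller than a conjugate of $h$, so $\tau_-\leq0$.

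We can make the pointwise slope of $\xi_\pm$ on $T$ as close to $\tau_\pm$ as we like. Let $\ell$ be the function whose graph is the lifted characteristic leaf through $(x,y)$, and set
\[
\psi(x,y)=\Big(x,\ \frac1L\int_0^L\ell(x+t)\,dt\Big).
\]
This defines a diffeomorphism of $T$ that preserves each $y$--circle. The images of the leaves have slope $(\ell(x+L)-\ell(x))/L$, which tends uniformly to the translation number as $L\to\infty$. By linear interpolation across the collar, $\psi$ extends to a diffeomorphism of $X$ that preserves the oriented flow lines of $\Phi$. We apply this to $\xi_+$ and $\xi_-$ separately.

So for each $s\in(0,\tau_+)$ we may assume that the linear foliation of slope $s$ lies strictly between $\xi_-$ and $\xi_+$ on $T$. By (MZ2), every such $s$ is the slope of a foliation transverse to $\Phi$. By (MZ3), each rational one is realized by a foliation that meets $T$ in circles. That foliation is taut, being transverse to a non-wandering flow, and it caps off with disks to a taut foliation of the filling $X(s)$. The foliation with $h\leq\id$ deals in the same way with small negative slopes. This proves Theorem~\ref{slopes}.

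From now on, $X$ is the exterior of $K$. The manifolds $\partial M(n)$ are the fillings $X(1/k)$ with $k\in\Z$, so all but finitely many of them have co-orientable taut foliations. An integer homology sphere with such a foliation has left-orderable fundamental group \cite[Lemma~0.4]{BB}; see also \cite{CD}. This proves part (1).

\medskip
{\bf Step 4:} We prove part (2), first for one framing and then for all.

Keep the structures $\xi_\pm$ from Step 3, with $s=1/k\in(0,\tau_+)$. Let $r$ be the outward collar coordinate. For each sign, straighten the Legendrian vector field of the form $\partial_r+b\,\partial_y$ by a further diffeomorphism that preserves flow lines. Then near $T$ we have
\[
\xi_\pm=\ker(dy-f_\pm\,dx),\qquad f_-<s<f_+,\qquad \partial_rf_+<0<\partial_rf_-.
\]
Attach $T\times[0,1]$ to $X$. Extend $f_\pm$ so that these inequalities hold for $r<1$, with $f_\pm=s\pm(1-r)^2$ near $r=1$. Collapsing the circles of slope $s$ in $T\times\{1\}$ gives $Y=X(s)$. Both $\xi_\pm$ extend to contact structures on $Y$. The field $\partial_y$ extends $\Phi$ to a volume-preserving field transverse to both.

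Contracting this field with the volume form gives a closed $2$--form $\omega$ that is positive on $\xi_\pm$. Choose a $1$--form $a$ with $a\wedge\omega>0$. As in \cite{ET}, for small $\delta>0$ the form $\omega+\delta\,d(ta)$ makes $Y\times[-1,1]$ a weak symplectic filling of $(Y,\xi_+)\sqcup(-Y,\xi_-)$. On a rational homology sphere, a contact structure that has a weak semi-filling with disconnected boundary has non-zero reduced invariant \cite[Theorem~4.2]{OS1}. This applies to $(-Y,\xi_-)$.

The slope of $\xi_-$ on $T\times\{r\}$ varies continuously from $\tau_-\leq0$ to $s>0$, so it vanishes for some $r$. That torus contains a closed characteristic leaf $\Lambda$ of slope $\mu$. This is a Legendrian meridian of $K$. Its contact framing is the framing given by the torus, which is the $0$--framing.

We have thus found, for some $n$, a contact structure on $-\partial M(n)$ with non-zero reduced invariant and a $0$--framed Legendrian meridian. The foliation with $h\leq\id$ gives the same data on $+\partial M(n)$, for some other $n$.

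Let $(Z,\xi,\Lambda)$ be any such triple. Contact $(+1)$--surgery and contact $(-1)$--surgery on $\Lambda$ change $n$ by one, in opposite directions. In each case a Legendrian push-off of $\Lambda$ is again a $0$--framed Legendrian meridian, so the operation can be repeated. It remains to check that the reduced invariant stays non-zero.

If $(Z',\xi')$ is the result of contact $(+1)$--surgery, then the map
\[
HF^+(-Z)\longrightarrow HF^+(-Z')
\]
induced by the $(-1)$--framed $2$--handle on $-Z$ takes $c^+(\xi)$ to $c^+(\xi')$ \cite{OS2,LS}. This map lies in an exact triangle whose third term is $HF^+(S^1\times S^2)$. Akbulut and Karakurt showed that it induces an isomorphism on $\HFred$ \cite[proof of Proposition~1.2]{AK}; see also \cite{CT}. Hence $\xi$ has non-zero reduced invariant if and only if $\xi'$ does. Contact $(-1)$--surgery is undone by contact $(+1)$--surgery on a push-off \cite{DG}, so the same equivalence covers it. This proves part (2).

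\medskip
{\bf Step 5:} We prove part (3), using a branched surface with a single branch curve, in the spirit of the persistent laminations of Oertel and Brittenham \cite{Br}.

If $w=2g+1$, the required surface is obtained from a sphere by adding $g-1$ tubes along $K$. If $w=3$, then $g=1$, so this case is included.

Let $P\subset X$ be the part of the given surface outside a neighborhood of $K$. Two of its boundary circles, $p_0$ and $p_1$, are coherently oriented, and the third, $e$, is oppositely oriented. Removing $P\times[0,1]$ from $X$ leaves a manifold $N$ that meets $T$ in three annuli. Let $A$ be the one between $p_0$ and $p_1$, and let $A_i$ be the one between $p_i$ and $e$. Choose the labels so that $A_i$ is attached to $P\times\{i\}$.

Each surface $(P\times\{i\})\cup A_i$ has genus $g$ and a single meridional boundary component. By the definition of $g$, both are norm-minimizing and incompressible in $X$. So $N$, with the single suture $A$, is taut. Foliate it by (G2), and let $v$ be the holonomy of $A$.

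Set $u=\id*v*\id*v*\cdots$, which is conjugate to $\id*v*u$. Foliate $P\times[0,1]$ so that the holonomy of a loop is $u$ raised to its intersection number with an arc from $e$ to $p_1$. With a suitable orientation of the arc, the holonomy in the direction of $\mu$ is $u$ along $e$ and $p_1$. It is the identity along $p_0$.

For every $n$, the curve $\mu$ is a longitude of the surgery solid torus $J\subset\partial M(n)$. So we can write $J$ as the product of a circle and a rectangle. The bottom is $A_0$, the top is $A_1$, and the left side is $e\times[0,1]$. The right side, read upward, consists of $p_0\times[0,1]$, then $A$, then $p_1\times[0,1]$. The two sides have conjugate holonomies $u$ and $\id*v*u$. Therefore the foliation extends over $J$ as the product of a foliated annulus and an interval.

There is a closed transversal that runs up through $P\times[0,1]$ from $p_1\times\{0\}$ to $p_0\times\{1\}$, and returns across $A$. It meets every leaf that meets the connected set $(P\times[0,1])\cup J$. So a dead end, or the closure of its complement, would lie in the interior of $N$, contradicting (G2). The foliation is therefore taut, and left-orderability follows as in Step 3.
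\end{proof}

\begin{proof}[Proof of Theorem~\ref{propR}]
The core of the surgery is a knot $K\subset S^1\times S^2$. It generates first homology because $Y$ is a homology sphere. Moreover $Y=\partial M(n)$ for some $n$. By part (2) of Theorem~\ref{main}, $K$ is trivial. Hence $Y=\partial B^4$, and the common exterior of the two knots is a solid torus.
\end{proof}

\begin{remark}
Theorem~\ref{slopes} also applies to every knot in $S^1\times S^2$ whose winding number is non-zero and smaller in absolute value than its wrapping number. For such a knot, attaching a $2$--handle to $S^1\times B^3$ gives a rational homology ball whose boundary has a co-orientable taut foliation for all but finitely many framings. Some hypothesis on planar surfaces is needed in Theorem~\ref{slopes}, as the solid torus shows.
\end{remark}

\end{document}
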